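\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Viscous two-fluid system]{Global-in-time Existence and Uniqueness of Strong Solutions to the Free Boundary Problem for the 1-D Viscous Two-fluid System with Large Data}
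\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the 1-D non-conservative viscous two-fluid system with a common pressure, distinct velocities, viscosities proportional to the partial densities, and no capillarity. We prove that it has a unique global strong solution for initial data of arbitrary size. Each phase may occupy its own interval and vanish like a power of the distance at the moving endpoints. Mixture regions, pure-phase regions and vacuum can therefore coexist, and the phases can separate or penetrate each other. If all phases are initially present everywhere and the data are smooth, the solution is smooth and no phase disappears in finite time. Even in this case, large solutions were previously available only in the weak class of Bresch-Huang-Li (Comm. Math. Phys. \textbf{309} (2012), 737-755). The results hold for any number of phases, for all adiabatic exponents and for unequal viscosity coefficients. They also cover the viscous multilayer Saint-Venant system with vanishing layers. The proof has three parts. First, we remove from each effective velocity its singular initial part, and obtain a pointwise bound for the interphase forces which is linear in the remainder. Second, an entropy estimate for these remainders, based on the convexity of the free energy, makes the coefficient in that bound integrable in time. Finally, we prove uniqueness by interpolating between the flow maps of two solutions.
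\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The averaged motion of $N$ immiscible barotropic fluids which share a pipe, each with its own velocity, is described by the multi-fluid system
\begin{equation}\label{mf}
\begin{cases}
\partial_tR_i+\partial_y(R_iu_i)=0,\\[2pt]
\displaystyle \partial_t(R_iu_i)+\partial_y(R_iu_i^2)+\alpha_i\partial_yP
=\mu_i\partial_y(R_i\partial_yu_i)-\sum_{j=1}^Nk_{ij}R_iR_j(u_i-u_j),
\end{cases}
\end{equation}
for $i=1,\dots,N$. Here $t\geq0$ and $y\in X$, where $X$ is the line $\RR$ or the torus $\TT=\RR/\mathbb Z$. The $i$-th phase has volume fraction $\alpha_i\geq0$, density $\rho_i$, partial density $R_i=\alpha_i\rho_i$ and velocity $u_i$. The constants $\mu_i>0$ and $k_{ij}=k_{ji}\geq0$ are the viscosity and drag coefficients. Wherever there is fluid, the phases fill the pipe and have a common pressure:
\begin{equation}\label{closure}
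\sum_{i=1}^N\alpha_i=1,\qquad P=A_i\rho_i^{\gamma_i},\qquad A_i>0,\quad \gamma_i>1 .
\end{equation}
For $N=2$ this is the generic two-fluid model (see Ishii-Hibiki \cite{IH}), with the viscous stresses used in \cite{BDGG,BHL}.

The relations \eqref{closure} determine $P$ and $\alpha_i$ as functions of $R=(R_1,\dots,R_N)\neq0$. Moreover, as shown in Appendix \ref{appB},
\begin{equation}\label{Pi1}
\alpha_i\partial_yP=R_i\,\partial_y\big(\partial_i\Pi(R)\big),\qquad\text{where}\qquad
\Pi(R)=P\sum_{i=1}^N\frac{\alpha_i}{\gamma_i-1}
\end{equation}
is the free energy. The viscous multilayer Saint-Venant system over a flat bottom (see \cite{NZFB} for two layers) has pressure and viscous terms of the same form. There $R_i$ is the mass per unit length of a layer of constant density $\sigma_i>0$, $g$ is the gravity constant, and
\begin{equation}\label{Pi2}
\Pi(R)=\frac g2\sum_{i,j=1}^N\frac{R_iR_j}{\max\{\sigma_i,\sigma_j\}} .
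\end{equation}
To treat both models at once, we consider a general free energy $\Pi$ and exponents $\gamma_i>1$, and write
\[
h_i=\partial_i\Pi,\qquad \Pi_{ij}=\partial_i\partial_j\Pi,\qquad
P=\sum_iR_ih_i-\Pi,\qquad S=\sum_iR_i^{\gamma_i},\qquad \gamma_*=\min_i\gamma_i .
\]
We assume that $\Pi\in C^1([0,\infty)^N)$ is convex, that it is smooth on $[0,\infty)^N\setminus\{0\}$, and that for some $C_0>0$ and all $R\ne0$,
\begin{equation}\label{H}
C_0^{-1}S\leq\Pi\leq C_0S,\qquad C_0^{-1}S\leq P\leq C_0S,\qquad
\Pi_{ii}\leq C_0S^{1-\frac2{\gamma_i}} .
\end{equation}
These assumptions hold for \eqref{Pi1}, and for \eqref{Pi2} with $\gamma_i=2$. Strict convexity is not required. In fact, the Hessian of \eqref{Pi1} has rank one.

We study the following free boundary problem (\textbf{FBP}), in which the $i$-th phase occupies an open interval $I_i(t)\subset X$ with boundary $\Gamma_i(t)$:
\begin{equation}\label{fbp}
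\begin{cases}
\partial_tR_i+\partial_y(R_iu_i)=0&\text{in }I_i(t),\\[2pt]
\partial_t(R_iu_i)+\partial_y(R_iu_i^2)+R_i\Phi_i=\mu_i\partial_y(R_i\partial_yu_i)&\text{in }I_i(t),\\[2pt]
R_i>0&\text{in }I_i(t),\\[2pt]
R_i=0&\text{in }X\setminus I_i(t),\\[2pt]
\mathcal V(\Gamma_i(t))=u_i&\text{on }\Gamma_i(t),\\[2pt]
(R_i,u_i)|_{t=0}=(m_i,u_{0i})&\text{in }I_i:=I_i(0).
\end{cases}
\end{equation}
Here $\mathcal V(\Gamma_i(t))$ is the velocity of the boundary, and
\begin{equation}\label{Phi}
\Phi_i=\partial_y\big(h_i(R)\big)+\sum_jk_{ij}R_j(u_i-u_j).
\end{equation}
No relation between the intervals is imposed. A point of $\Gamma_i(t)$ is a vacuum boundary if no other phase is present there. Otherwise it marks a transition, inside the fluid, to a flow with fewer phases.

Our goal is to solve \eqref{fbp} globally in time for the following data. If $X=\RR$, let $I_i=(l_i,r_i)$ with $-\infty\leq l_i<r_i\leq\infty$, and set
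\[
d_i(x)=\tanh(x-l_i)\tanh(r_i-x),\qquad \tanh\infty:=1 .
\]
If $X=\TT$, let $I_i=\TT$ and $d_i\equiv1$. We assume that
\begin{equation}\label{data}
m_i=d_i^{\,a_i}e^{b_i},\qquad b_i\in W^{1,\infty}(I_i),\qquad u_{0i}\in W^{1,\infty}(I_i)\cap H^1(I_i),
\end{equation}
and that, near each infinite end of $I_i$, $b_i$ differs from a constant by an $H^1$ function. The constants at the two ends may be different. The rates of vanishing are required to satisfy
\begin{equation}\label{rate}
a_i\geq1,\qquad a_i\gamma_i\geq\frac{\gamma_*}{\gamma_*-1}.
\end{equation}
If $I_i=X$, the value of $a_i$ is irrelevant, and we fix any $a_i>1$ satisfying \eqref{rate}.

The system \eqref{mf}-\eqref{closure} is not in conservation form, and its inviscid part has complex characteristic speeds when two velocities differ by a small nonzero amount (see \cite{SW}). With capillarity, global weak solutions were constructed by Bresch-Desjardins-Ghidaglia-Grenier \cite{BDGG}. Without capillarity, Bresch-Huang-Li \cite{BHL} obtained global weak solutions in one dimension for all $\gamma_i>1$. Their result is the closest to ours. It leaves open whether large solutions are unique, whether they stay regular, and whether one phase can disappear from an initially genuine mixture. Global regular solutions of generic two-fluid models are known for small perturbations of an equilibrium, see Cui-Wang-Yao-Zhu \cite{CWYZ}, Evje-Wang-Wen \cite{EWW}, Wu-Yao-Zhang \cite{WYZ} and the recent papers \cite{HLWZ,SWYZ,WWZ}. They are also known when the capillarity is sufficiently strong \cite{SWYZ2}. In these works both phases are present everywhere.

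More is known about large solutions of simpler models. When the phases have the same velocity, the ratio of their partial densities is transported, and Li-Sun-Zatorska \cite{LSZ} proved global existence and uniqueness in one dimension for genuine mixtures. Weak solutions of one-velocity models with transition to single-phase flow were obtained by Evje-Wen-Zhu \cite{EWZ} and Wen \cite{Wen}. See also Mamontov-Prokudin \cite{MP} for a different multi-velocity model with positive densities.

For a single fluid whose viscosity is proportional to its density, the main tool is the effective velocity $u+\mu\partial_y\log R$. Its $L^2$ estimate is the entropy inequality of Bresch-Desjardins (BD) \cite{BD}, which has a predecessor in Kanel' \cite{Kanel}. Haspot \cite{Haspot} obtained global strong solutions with positive density by bounding the effective velocity in $L^\infty$. For the viscous Saint-Venant system with a vacuum boundary, local classical solutions were constructed by Li-Wang-Xin \cite{LWX}. Xin-Zhang-Zhu \cite{XZZ} proved that classical solutions exist globally for large data. They used a weighted $L^\infty$ bound for the effective velocity which does not require finite BD entropy, and they controlled the Jacobian near the boundary by integrating the momentum equation from the boundary. We use forms of both devices in Lemma \ref{basic}.

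Several new difficulties arise when $N\geq2$. For one fluid, the pressure gives a damping term in the equation of the effective velocity, and the momentum equation can be integrated in space to bound the density. Neither property survives in \eqref{fbp}, since $\Phi_i$ contains the gradients of all the partial densities, and these are carried by different flows. Next, the sum of the BD entropies of the phases has no reason to decrease if the $\mu_i$ differ, and it is infinite if some $a_i=1$. Finally, $\Phi_i$ may jump across $\Gamma_j(t)$, which moves through the $i$-th phase. Thus the forces cannot be differentiated, and the forces of two solutions cannot be compared pointwise. To our knowledge, no global existence and uniqueness theorem for large solutions of \eqref{mf}-\eqref{closure} with $N\geq 2$ was available, with or without pure phases.

We write $|f|_p$ for the $L^p$ norm in the space variable. The letter $C$ denotes positive constants which depend only on the initial data and on $(\Pi,\gamma_i,\mu_i,k_{ij})$, unless stated otherwise. Further dependence is displayed, as in $C(T)$. The notation $A\sim B$ means $C^{-1}A\le B\le CA$.

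\subsection{Main results in Lagrangian coordinates}

Let $\eta_i(t,x)$ be the position at time $t$ of the particle of the $i$-th phase which starts from $x\in I_i$. On $\TT$ we work with lifts, so that $\eta_i-x$ is periodic. Set
\[
U_i=\partial_t\eta_i,\qquad Z_i=\frac1{\partial_x\eta_i}.
\]
The Eulerian quantities are recovered from
\begin{equation}\label{euler}
I_i(t)=\eta_i(t,I_i),\qquad R_i\circ\eta_i=m_iZ_i,\qquad u_i\circ\eta_i=U_i,
\end{equation}
with $R_i=R_iu_i=0$ outside $I_i(t)$. Then \eqref{fbp} becomes
\begin{equation}\label{lag}
\begin{cases}
m_i\partial_tU_i-\mu_i\partial_x(m_iZ_i^2\partial_xU_i)=-m_iF_i,\qquad F_i:=\Phi_i\circ\eta_i,&\text{in }(0,T)\times I_i,\\[2pt]
(\eta_i,U_i)=(\mathrm{id},u_{0i})&\text{on }\{t=0\}\times I_i .
\end{cases}
\end{equation}

\begin{Definition}\label{def}
A map $\eta_i$ on $[0,T]\times I_i$ with $\eta_i(0,\cdot)=\mathrm{id}$ and $\partial_x\eta_i>0$ is called admissible if
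\begin{gather*}
\partial_x\eta_i,\ Z_i\in L^\infty((0,T)\times I_i),\qquad \sqrt{m_i}\,\partial_tU_i\in L^2((0,T)\times I_i),\\
U_i,\ \partial_xU_i,\ \partial_xZ_i\in L^\infty(0,T;L^2\cap L^\infty(I_i)).
\end{gather*}
We denote by $\cN(\eta_i)$ the sum of these norms. A strong solution of \eqref{lag} on $[0,T]$ is a family $(\eta_1,\dots,\eta_N)$ of admissible maps which satisfies \eqref{lag} almost everywhere.
\end{Definition}

No boundary condition is needed, because the viscous stress $\mu_im_iZ_i^2\partial_xU_i$ of an admissible map vanishes on $\Gamma_i:=\partial I_i$.

\begin{Theorem}\label{thm1}
Assume \eqref{H} and \eqref{data}-\eqref{rate}. Then for every $T>0$, the problem \eqref{lag} has a unique strong solution on $[0,T]$. It satisfies, in $(0,T)\times I_i$,
\begin{equation}\label{mainbounds}
\begin{gathered}
C(T)^{-1}\leq\partial_x\eta_i\leq C(T),\qquad |\partial_x\eta_i-1|\leq C(T)d_i,\\
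|U_i|+|\partial_xU_i|+|\partial_x^2\eta_i|+|F_i|\leq C(T).
\end{gathered}
\end{equation}
\end{Theorem}

\subsection{Main results in Eulerian coordinates}

By a strong solution of the \textbf{FBP} \eqref{fbp} we mean a family $(R_i,u_i,I_i(t))$ which is generated through \eqref{euler} by admissible maps and satisfies \eqref{fbp} almost everywhere.

\begin{Theorem}\label{thm2}
Assume \eqref{H} and \eqref{data}-\eqref{rate}. Then the \textbf{FBP} \eqref{fbp} has a unique global strong solution. The free boundaries are $C^1$ curves. For every $T>0$, the functions $R_i$ and $P$ are Lipschitz on $[0,T]\times X$, and
\begin{equation}\label{profile}
C(T)^{-1}\leq\frac{R_i(t,y)}{\min\{1,\dist(y,\Gamma_i(t))\}^{a_i}}\leq C(T)
\qquad\text{for }0\leq t\leq T,\ y\in I_i(t).
\end{equation}
In particular, this holds for the multi-fluid system \eqref{mf}-\eqref{closure} and for the multilayer system defined by \eqref{Pi2}.
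\end{Theorem}

For genuine mixtures there is no free boundary, and the solution is classical.

\begin{Theorem}\label{thm3}
In Theorem \ref{thm2}, suppose that $I_i=X$ for all $i$, and that $b_i$ and $u_{0i}$ have bounded derivatives of all orders. Then $R_i,u_i\in C^\infty([0,\infty)\times X)$, and
\[
C(T)^{-1}\leq R_i\leq C(T)\qquad\text{on }[0,T]\times X .
\]
For \eqref{mf}-\eqref{closure}, one also has $\alpha_i\geq C(T)^{-1}$ on $[0,T]\times X$.
\end{Theorem}

\begin{Remark}
There is no restriction on the size of the data, on the relative velocities, or on the constants $\gamma_i>1$ and $\mu_i>0$. The drag may vanish. If $\gamma_*\geq2$, condition \eqref{rate} allows every $a_i\geq1$. For \eqref{Pi2} this includes layers which end with a nonzero contact angle. If all $\gamma_i$ equal some $\gamma\leq2$, it allows the physical vacuum rate $a_i=1/(\gamma-1)$. Since half-lines and different far fields are permitted, Lipschitz profiles of dam-break and lock-exchange type are covered.
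\end{Remark}

\begin{Remark}
The relative position of the intervals $I_i(t)$ can change. For example, two phases which are initially mixed can separate and leave a vacuum between them, see Remark \ref{separate}. The solution passes uniquely through such events.
\end{Remark}

\begin{Remark}
The proof uses that the viscosity of each phase is proportional to its partial density, and that each phase occupies a single interval. The constants depend on $T$, and we make no claim about the large-time behavior. For one shallow layer, the solutions in \cite{XZZ} are more regular than ours, under stronger assumptions on the data.
\end{Remark}

In \S\ref{sec2} we derive some consequences of the assumptions and outline the proof. In \S\ref{sec3} we solve the equations of one phase with a given force. Local existence and uniqueness for \eqref{lag} are proved in \S\ref{sec4}, and the global a priori estimates in \S\ref{sec5}. The proofs of Theorems \ref{thm1}-\ref{thm3} are completed in \S\ref{sec6}. Appendix \ref{appA} lists the standard facts that we use, and Appendix \ref{appB} verifies \eqref{H} for the two models.

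\section{Structure of the system and the main strategy}\label{sec2}

From now on, a function of $x\in I_j$ is also regarded as a function of $y=\eta_j(t,x)$, and it is extended by zero outside $I_j(t)$. We write $h_i$ and $S$ for $h_i(R(t,y))$ and $S(R(t,y))$.

\subsection{Structural inequalities}

Let $\delta_i(x)=\dist(x,\Gamma_i)$, with $\delta_i=\infty$ if $\Gamma_i$ is empty. Since $\log\tanh$ is concave on $(0,\infty)$, the weight $d_i$ satisfies
\begin{equation}\label{dprop}
d_i\sim\min\{1,\delta_i\},\qquad d_i'\in L^2\cap L^\infty,\qquad d_i'/d_i\ \text{ is non-increasing}.
\end{equation}
By \eqref{data}, $b_i'\in L^2\cap L^\infty$ and
\begin{equation}\label{mprop}
\frac{m_i'}{m_i}=a_i\frac{d_i'}{d_i}+b_i',\qquad\qquad
\Big|\int_{x_*}^xm_i\,\mathrm dz\Big|\leq Cm_i(x)d_i(x)\quad\text{if }\delta_i(x)\leq1,
\end{equation}
where $x_*$ is a point of $\Gamma_i$ nearest to $x$.

The first condition in \eqref{H} gives $h_i(0)=0$. By convexity, $\Pi_{ij}^2\leq\Pi_{ii}\Pi_{jj}$, so that
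\begin{equation}\label{Pij}
|\Pi_{ij}|\leq C_0S^{1-\frac1{\gamma_i}-\frac1{\gamma_j}}\qquad\text{for }R\neq0 .
\end{equation}
Since $R_j\leq S^{1/\gamma_j}$, it follows that, whenever $R_j>0$,
\begin{equation}\label{key}
|\Pi_{ij}|\Big(R_j+R_j^{1-\frac1{a_j}}\Big)\leq C_0\Big(S^{1-\frac1{\gamma_i}}+S^{1-\frac1{\gamma_i}-\frac1{a_j\gamma_j}}\Big)\leq C(1+S).
\end{equation}
Indeed, both exponents of $S$ lie in $[0,1]$ by \eqref{rate}. Also, $\max\{\gamma_*,\gamma_*/(\gamma_*-1)\}\geq2$, so \eqref{rate} shows that
\begin{equation}\label{a1}
a_i=1\quad\Longrightarrow\quad\gamma_i\geq2 .
\end{equation}

The next lemma shows that the forces in \eqref{lag} are well defined.

\begin{Lemma}\label{lip}
Let $\eta_1,\dots,\eta_N$ be admissible. Then $R_i$ and $h_i$ are Lipschitz on $[0,T]\times X$, and
\[
\partial_yR_i,\ \partial_y(R_iu_i),\ \partial_yh_i\in L^\infty(0,T;L^2\cap L^\infty(X)),\qquad
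F_i\in L^\infty(0,T;L^2\cap L^\infty(I_i)).
\]
The bounds depend only on the data and on the numbers $\cN(\eta_j)$.
\end{Lemma}

\begin{proof}
In this proof the constants may depend on $\cN(\eta_j)$. In $I_j(t)$ we have $R_j\sim d_j^{\,a_j}$, so $R_j/d_j\sim R_j^{1-1/a_j}$. Differentiating $R_j\circ\eta_j=m_jZ_j$, and using \eqref{mprop} and $\partial_tZ_j=-Z_j^2\partial_xU_j$, we obtain
\[
|\partial_tR_j|\leq CR_j^{1-\frac1{a_j}},\qquad
|\partial_yR_j|\leq CR_j^{1-\frac1{a_j}}\big(|d_j'|+|b_j'|+|\partial_xZ_j|\big)\qquad\text{in }I_j(t).
\]
By Lemma \ref{glue}, $R_j$ is Lipschitz in $(t,y)$ and $R_ju_j$ is Lipschitz in $y$. On the open set $\{R\neq0\}$, the chain rule and \eqref{key} give
\[
|\partial_th_i|\leq C,\qquad |\partial_yh_i|\leq C\sum_j\big(|d_j'|+|b_j'|+|\partial_xZ_j|\big).
\]
Since $h_i$ is continuous and vanishes outside this set, Lemma \ref{glue} applies again. The $L^2$ bounds follow because the maps $\eta_j(t,\cdot)$ are bi-Lipschitz.
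\end{proof}

\subsection{Main strategy}

\subsubsection{Reduced effective velocities}
The effective velocity $u_i+\mu_i\partial_y\log R_i$ behaves like $1/d_i$ near $\Gamma_i(t)$. Its singular part does not change along the flow of the $i$-th phase, so we subtract it and work with
\begin{equation}\label{V}
V_i=U_i+\mu_i\frac{\partial_x(m_iZ_i)-m_i'}{m_i},\qquad\text{which satisfies}\qquad \partial_tV_i=-F_i .
\end{equation}
Both $U_i$ and $V_i$ are bounded by the single quantity
\begin{equation}\label{Lambda}
\Lambda(t)=1+\max_i|u_{0i}|_\infty+\int_0^t\max_i|F_i(s)|_\infty\ds ,
\end{equation}
and $\Lambda$ controls the Jacobians from above and below.

\subsubsection{A linear bound for the forces}
The bounds for the Jacobians depend nonlinearly on $\Lambda$. However, to estimate $\Phi_i$ one needs only an upper bound for $Z_j$ near $\Gamma_j$, and this particular bound is linear in $\Lambda$. Together with \eqref{key}, it gives
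\[
\Lambda'\leq C\,M\Lambda,\qquad\text{where}\quad M(t):=1+|S(t)|_\infty .
\]
No lower bound for any density or volume fraction enters this inequality.

\subsubsection{An entropy estimate for unequal viscosities}
It remains to show that $M\in L^1(0,T)$. We estimate $\sum_i\mu_i^{-1}\int m_iV_i^2\dx$. The weights $\mu_i^{-1}$ make the leading term equal to the Hessian form $\int\sum_{i,j}\Pi_{ij}\partial_yR_i\partial_yR_j\dy$. This form may be degenerate, but by convexity it controls every $\partial_yh_i$, and therefore $\partial_yP$ and $M$. This suffices to absorb the errors caused by the weights and by the subtraction in \eqref{V}.

\subsubsection{Interpolation of the flow maps}
Two solutions have different free boundaries. We join their flow maps by a segment and differentiate $h_i$ along it, as is done with displacement interpolation in Loeper \cite{Loeper}. The resulting terms are controlled by the viscous dissipation and Hardy's inequality, whatever the relative position of the free boundaries.

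\section{Global existence and uniqueness for the decoupled problems}\label{sec3}

In this section we fix one phase and drop its index. Given $f\in L^\infty(0,T;L^2\cap L^\infty(I))$, we consider
\begin{equation}\label{dec}
mU_t-\mu(mZ^2U_x)_x=-mf,\qquad (\eta,U)|_{t=0}=(\mathrm{id},u_0),
\end{equation}
where $U=\eta_t$ and $Z=1/\eta_x$. Set
\[
V=u_0-\int_0^tf\ds,\qquad G=\frac{V-U}{\mu}.
\]
Let $\Lambda$ be any non-decreasing function with $\Lambda(t)\geq1+|u_0|_\infty+\int_0^t|f|_\infty\ds$. We denote by $C_*$ constants which depend only on the data, on $T$, and on an upper bound for $\Lambda(T)$.

\subsection{Pointwise estimates}

\begin{Lemma}\label{basic}
Let $T'\le T$. Let $\eta$ be an admissible solution of \eqref{dec} on $[0,T']\times I$, or a smooth solution on $[0,T']\times J$ with $\eta_x=1$ on $\partial J$, where $J\subset I$ is a compact interval. Then
\begin{gather}
|U|\leq\Lambda(t),\qquad |V|\leq\Lambda(t),\qquad \big(m(Z-1)\big)_x=mG,\label{b1}\\
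|Z-1|\leq C\Lambda(t)\,d\qquad\text{where }\delta\leq1,\label{b2}\\
C_*^{-1}\leq Z\leq C_*,\qquad |Z-1|\leq C_*d,\qquad |Z_x|\leq|G|+C_*(|d'|+|b'|),\label{b3}\\
|U(t)|_2+|G(t)|_2\leq C_*\Big(1+\int_0^t|f|_2\ds\Big).\label{b4}
\end{gather}
The constants do not depend on $J$. They depend on $(b,u_0)$ only through upper bounds for $\|b\|_{W^{1,\infty}}$ and $|u_0|_2$, and through $\Lambda$ as indicated.
\end{Lemma}

\begin{proof}
\underline{\textbf{Step 1: Proof of \eqref{b1} and \eqref{b4}.}}
In both cases $mZ^2U_x$ vanishes at the finite endpoints, so there are no boundary terms when we integrate by parts. Let $k(t)=1+|u_0|_\infty+\int_0^t|f|_\infty\ds$. Testing \eqref{dec} with $\pm(\pm U-k)_+$ gives
\[
\ddt\int m(\pm U-k)_+^2\dx\leq0 .
\]
Hence $|U|\leq\Lambda$. The bound for $V$ is clear. Since $Z^2U_x=-Z_t$, the equation reads
\[
\big(mU+\mu(mZ)_x\big)_t=-mf ,
\]
and integration in time gives the identity in \eqref{b1}.

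Testing \eqref{dec} with $U$ gives $|\sqrt mU|_2\leq|\sqrt mu_0|_2+\int_0^t|\sqrt mf|_2\ds$, and $V$ obeys the same bound. This proves \eqref{b4}, because $m\sim1$ where $\delta>1$, while the set $\{\delta\le1\}$ has measure at most $2$.

\underline{\textbf{Step 2: Proof of \eqref{b2}.}}
The function $m(Z-1)$ vanishes at the finite endpoints. Let $\delta(x)\leq1$, and integrate the identity in \eqref{b1} from the endpoint which lies on the same side of $x$ as $x_*$. By \eqref{mprop}, we get $m|Z-1|\leq C\Lambda md$ at $x$.

\underline{\textbf{Step 3: Proof of \eqref{b3}.}}
By \eqref{b2}, there is $\delta_0\in[C_*^{-1},1]$ such that $|Z-1|\leq\frac12$ where $\delta\leq\delta_0$. Fix $t$ and a point $x$ with $\delta(x)>\delta_0$, and set $L=4T\Lambda(T)$. We claim that there is $x'\in[x,x+L]$ in the domain of $\eta$ such that
\[
\tfrac12\leq Z(t,x')\leq2\qquad\text{and}\qquad\delta\geq\delta_0\ \text{ on }[x,x'] .
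\]
If $[x,x+L]$ meets $\{\delta=\delta_0\}$ or $\partial J$, we take the first such point. Otherwise, since $|\eta-x|\leq T\Lambda(T)$, the mean of $\eta_x$ over $[x,x+L]$ lies in $[\frac12,\frac32]$, and the claim follows.

By \eqref{b1},
\[
\big(\log(mZ)\big)_x=\Big(\frac{m'}m+G\Big)\eta_x .
\]
On $[x,x']$ we have $|m'/m|+|G|\leq C_*$, and the integral of $\eta_x$ over this interval is at most $2L$. Hence $|\log Z(t,x)|\leq C_*$. This is the first bound in \eqref{b3}. The second follows from the first, \eqref{b2} and \eqref{dprop}. The third follows from the second and from $Z_x=G-(Z-1)m'/m$.
\end{proof}

\subsection{Existence, uniqueness and weak continuity}

\begin{Proposition}\label{decoupled}
The problem \eqref{dec} has a unique admissible solution on $[0,T]$, and $\cN(\eta)$ is bounded in terms of the data, $T$ and the norm of $f$ in $L^\infty(0,T;L^2\cap L^\infty)$.

Suppose that $f^n$ is bounded in this space and converges to $f$ weakly in $L^2((0,T)\times I)$. Then the corresponding solutions satisfy $(\eta^n,\eta^n_x,U^n)\to(\eta,\eta_x,U)$ uniformly on compact subsets of $[0,T]\times\bar I$.
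\end{Proposition}

\begin{proof}
\underline{\textbf{Step 1: Approximation.}}
Let $J^n$ be compact intervals which increase to $I$. If $I=\TT$, let $J^n=\TT$. Choose smooth functions $b^n,u_0^n$ on $J^n$ which converge locally uniformly to $b,u_0$, such that $u_0^n$ is constant near each endpoint of $J^n$, and such that
\[
\|b^n\|_{W^{1,\infty}},\qquad |(b^n)'|_2,\qquad \|u_0^n\|_{W^{1,\infty}\cap H^1}
\]
are bounded. Choose smooth $f^n$, compactly supported in the interior of $(0,T)\times J^n$, which are bounded in $L^\infty(0,T;L^2\cap L^\infty)$ and converge to $f$ almost everywhere. Let $m^n=d^ae^{b^n}$.

We drop the index $n$ and consider on $J^n$ the scalar parabolic problem
\begin{equation}\label{scalar}
\eta_t=\mu\frac{\eta_{xx}}{\eta_x^2}+\mu\frac{m'}m\Big(1-\frac1{\eta_x}\Big)+V,\qquad
\eta_x|_{\partial J^n}=1,\qquad\eta(0,x)=x .
\end{equation}
Near each corner $V$ equals a constant $c$, and $x+ct$ solves \eqref{scalar} there. So the compatibility conditions of all orders hold, and Lemma \ref{parabolic} gives a smooth solution on a maximal time interval. The equation in \eqref{scalar} can be written as $mU=mV-\mu(m(Z-1))_x$. Differentiating it in time shows that $\eta$ solves \eqref{dec}. Thus Lemma \ref{basic} applies, with constants independent of $n$. We also have $U_x=0$ on $\partial J^n$.

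\underline{\textbf{Step 2: Lipschitz estimate for $U$.}}
By \eqref{mprop},
\[
U_t=\mu Z^2U_{xx}+\Big(\mu a\frac{d'}d+\beta\Big)U_x-f,\qquad
\beta=\mu a(Z^2-1)\frac{d'}d+\mu Z^2b'+2\mu ZZ_x .
\]
By \eqref{b3}, $\mu Z^2\geq\nu$ and $|\beta|+|f|\leq\beta_0$, with constants $\nu,\beta_0>0$ independent of $n$. The remaining drift is singular, but it is monotone by \eqref{dprop}. This allows us to use the two-point method of Kruzhkov \cite{Kruzhkov}.

Let $\lambda=3\beta_0/\nu$ and $\psi(r)=A(1-e^{-\lambda r})$. Choose $A$, independently of $n$, so large that
\[
\psi'\geq1+|u_0'|_\infty\ \text{ on }[0,1],\qquad\psi(1)\geq2\Lambda(T).
\]
For $x,x'\in J^n$ (for $x,x'\in\RR$ in the periodic case) with $0\leq x-x'\leq1$, let
\[
\Psi(t,x,x')=U(t,x)-U(t,x')-\psi(x-x').
\]
Suppose that $\Psi$ has a positive maximum over a compact time interval $[0,T']$. At a maximum point we have $t>0$ and $0<x-x'<1$. The point $x$ is not the right endpoint of $J^n$, since $\Psi_x=-\psi'<0$ there. Similarly, $x'$ is not the left endpoint. Hence
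\[
U_x(x)=U_x(x')=\psi',\qquad U_{xx}(x)\leq\psi'',\qquad-U_{xx}(x')\leq\psi'' .
\]
Since $\psi''=-\lambda\psi'$, $\psi'\geq1$ and $(d'/d)(x)\leq(d'/d)(x')$, we get
\[
0\leq\Psi_t\leq-2\nu\lambda\psi'+2\beta_0\psi'+2\beta_0<0,
\]
which is impossible. The same argument applies to $-U$. Therefore $|U_x|\leq\psi'(0)$.

Now $\eta_x$ stays in a compact subset of $(0,\infty)$ and is uniformly Lipschitz in $(t,x)$. By Lemma \ref{parabolic}, the solution exists on $[0,T]$. Testing \eqref{dec} with $U_t$ gives
\[
\int mU_t^2\dx+\frac\mu2\ddt\int mZ^2U_x^2\dx=-\mu\int mZ^3U_x^3\dx-\int mfU_t\dx .
\]
By Gr\"onwall's inequality, $\sqrt mU_t$ is bounded in $L^2(0,T;L^2)$ and $\sqrt mU_x$ is bounded in $L^\infty(0,T;L^2)$. Since $U_x$ is bounded, the weight can be dropped in the last estimate. Together with Lemma \ref{basic}, this bounds all the norms in Definition \ref{def}, taken on $J^n$, uniformly in $n$.

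\underline{\textbf{Step 3: Passage to the limit.}}
The functions $\eta^n$ and $\eta^n_x$ are uniformly Lipschitz in $(t,x)$. The functions $U^n$ are uniformly Lipschitz in $x$, and $U^n_t$ is bounded in $L^2(0,T;L^2_{\rm loc}(I))$, so they are locally equicontinuous. Along a subsequence, $(\eta^n,\eta^n_x,U^n)$ converges locally uniformly, and $(U^n_x,U^n_t)$ converges weakly in $L^2_{\rm loc}$. The limit is admissible, obeys the same bounds, and solves \eqref{dec} in the sense of distributions. The equation then gives $(mZ^2U_x)_x\in L^2$, so it holds almost everywhere.

\underline{\textbf{Step 4: Uniqueness and weak continuity.}}
Let $\eta,\tilde\eta$ be admissible solutions with forces $f,\tilde f$. Set $\xi=\eta-\tilde\eta$ and $W=\xi_t$. We test the difference of the equations with $W$, and use $|Z^2-\tilde Z^2||\tilde U_x|\leq C|\xi_x|$. This gives
\begin{equation}\label{diff}
\ddt\int mW^2\dx+c\int mW_x^2\dx\leq C\int m\xi_x^2\dx-2\int m(f-\tilde f)W\dx,
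\end{equation}
where $c,C>0$ depend on the two solutions. Since $\int m\xi_x^2\dx\leq T\int_0^t\int mW_x^2\dx\ds$, Gr\"onwall's inequality gives $\xi=0$ when $f=\tilde f$.

Finally, let $f^n$ be as in the last assertion. The argument of Step 3 shows that every subsequence of $\eta^n$ has a further subsequence which converges to an admissible solution with force $f$. By uniqueness, the whole sequence converges. The convergence holds up to the finite endpoints because of the uniform Lipschitz bounds in $x$.
\end{proof}

\section{Local existence and uniqueness for the coupled problem}\label{sec4}

\subsection{Estimates of the forces}

Given $f=(f_1,\dots,f_N)$ with $f_i\in L^\infty(0,T;L^2\cap L^\infty(I_i))$, let $\eta_i$ be the solution of \eqref{dec} for the $i$-th phase with force $f_i$. Define $R$, $\Phi_i$ and $F_i=\Phi_i\circ\eta_i$ from these maps by \eqref{euler} and \eqref{Phi}. Let $\Lambda$ be given by \eqref{Lambda} with $f_i$ in place of $F_i$.

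\begin{Lemma}\label{force}
There is a constant $C_1$, independent of $T$ and $f$, such that
\begin{equation}\label{Finf}
|\Phi_i(t,y)|\leq C_1\big(1+S(t,y)\big)\Lambda(t)\qquad\text{for a.e. }t\text{ and }y\in I_i(t).
\end{equation}
Moreover,
\begin{equation}\label{F2}
\sum_i|F_i(t)|_2\leq C_*\Big(1+\int_0^t\sum_i|f_i|_2\ds\Big).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{b1} and \eqref{mprop},
\begin{equation}\label{Ry}
\partial_yR_j=R_j\Big(a_j\frac{d_j'}{d_j}+b_j'+G_j\Big)\qquad\text{in }I_j(t).
\end{equation}
Where $\delta_j>1$, we have $d_j\sim1$. Where $\delta_j\leq1$, \eqref{b2} gives $Z_j\leq C\Lambda$. Since $a_j\geq1$ and $\Lambda\geq1$, it follows that $R_j^{1/a_j}\leq C\Lambda d_j$ there. In both cases,
\begin{equation}\label{Ry2}
\frac{R_j}{d_j}+|\partial_yR_j|\leq C\Lambda\Big(R_j+R_j^{1-\frac1{a_j}}\Big).
\end{equation}
Then \eqref{key} gives $|\partial_yh_i|\leq C(1+S)\Lambda$. The drag terms obey the same bound, since $R_j\leq1+S$ and $|u_j|\leq\Lambda$. This proves \eqref{Finf}.

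By \eqref{b3}, $S\leq C_*$. Hence \eqref{key} and \eqref{Ry}-\eqref{Ry2} also give
\[
|\Phi_i|\leq C_*\sum_j\big(|d_j'|+|b_j'|+|G_j|+|U_j|\big).
\]
Now \eqref{F2} follows from \eqref{b3}-\eqref{b4}.
\end{proof}

\subsection{Existence}

For $K\geq1$, let $\chi_K(S)=\min\{1,K/(1+S)\}$.

\begin{Proposition}\label{truncated}
For all $T>0$ and $K\geq1$, there are admissible maps $\eta_i$ on $[0,T]$ which solve \eqref{lag} with $F_i$ replaced by $(\chi_K(S)\Phi_i)\circ\eta_i$.
\end{Proposition}

\begin{proof}
With the notation above, define $\cT f=\big((\chi_K(S)\Phi_i)\circ\eta_i\big)_{i=1}^N$. We look for a fixed point of $\cT$. Let $\Lambda_0=\Lambda(0)$ and $L_1=C_1K$. Let $L_2$ be the constant in \eqref{F2} which corresponds to the bound $\Lambda(T)\leq\Lambda_0e^{L_1T}$. Set
\[
\cK=\Big\{f:\ \max_i|f_i(t)|_\infty\leq\Lambda_0L_1e^{L_1t},\quad\sum_i|f_i(t)|_2\leq L_2e^{L_2t}\quad\text{for a.e. }t\Big\}.
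\]
This is a nonempty, bounded, closed and convex subset of $\prod_iL^2((0,T)\times I_i)$. For $f\in\cK$ we have
\[
\Lambda(t)\leq\Lambda_0e^{L_1t},\qquad1+\int_0^t\sum_i|f_i|_2\ds\leq e^{L_2t}.
\]
Thus $\cT(\cK)\subset\cK$ by Lemma \ref{force}.

Let $f^n\rightharpoonup f$ in $\cK$. By Proposition \ref{decoupled} and Lemma \ref{lip}, the functions $R_j^n$, $R_j^nu_j^n$ and $h_i(R^n)$ are uniformly bounded and uniformly Lipschitz in $y$, and they converge pointwise to $R_j$, $R_ju_j$ and $h_i(R)$. Their compositions with $\eta_i^n$ therefore converge pointwise and boundedly as well. It follows that the cutoff factors and the drag terms converge pointwise and boundedly, and that
\[
\big(\partial_yh_i(R^n)\big)\circ\eta_i^n=Z_i^n\,\partial_x\big(h_i(R^n)\circ\eta_i^n\big)
\]
converges weakly-$*$ in $L^\infty$ to $(\partial_yh_i(R))\circ\eta_i$. Since $\cT f^n$ is bounded in $L^2$, we conclude that $\cT f^n\rightharpoonup\cT f$. Lemma \ref{fixed} gives a fixed point.
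\end{proof}

For these maps, $M(t)=1+|S(t)|_\infty$ is continuous by Lemma \ref{lip}. If $K>M(0)$, then
\begin{equation}\label{TK}
T_K:=\sup\{t\leq T:\ M\leq K\text{ on }[0,t]\}>0 .
\end{equation}
The cutoff equals $1$ on $[0,T_K]$, so we have a strong solution of \eqref{lag} on this interval.

\subsection{Uniqueness}

\begin{Proposition}\label{unique}
The problem \eqref{lag} has at most one strong solution on $[0,T]$.
\end{Proposition}

\begin{proof}
Let $(\eta_i)$ and $(\tilde\eta_i)$ be two strong solutions. In this proof the constants may depend on them. Set $\xi_i=\eta_i-\tilde\eta_i$, $W_i=\partial_t\xi_i$, and
\[
\|\varphi\|_i^2=\int_{I_i}m_i(\varphi^2+\varphi_x^2)\dx,\qquad
\cY=\sum_j\Big(\|\xi_j\|_j^2+\int_{I_j}m_jW_j^2\dx\Big).
\]

\underline{\textbf{Step 1: Auxiliary weights.}}
Let $\omega_i=m_i$ if $a_i>1$, and $\omega_i=1$ if $a_i=1$. Then $m_i\leq C\omega_i\leq C$. We apply Lemma \ref{hardy} with $k=a_i-2$ in the first case and with $k=0$ in the second. It gives
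\begin{equation}\label{hardyw}
\int_{I_i}\frac{m_i^2}{\omega_i}\Big(\varphi_x^2+\frac{\varphi^2}{d_i^2}\Big)\dx\leq C\|\varphi\|_i^2 .
\end{equation}

\underline{\textbf{Step 2: Interpolation.}}
Fix $t$. For $0\leq s\leq1$, let
\[
\eta_j^s=\tilde\eta_j+s\xi_j,\qquad U_j^s=\tilde U_j+sW_j .
\]
The maps $\eta_j^s$ are uniformly bi-Lipschitz, and $\partial_x^2\eta_j^s$, $U_j^s$, $\partial_xU_j^s$ are uniformly bounded. In this step, functions of $x\in I_j$ are regarded as functions of $y$ through $\eta_j^s$. Define
\[
R_j^s\circ\eta_j^s=\frac{m_j}{\partial_x\eta_j^s},\qquad
q_j^s\circ\eta_j^s=\frac{m_jU_j^s}{\partial_x\eta_j^s},
\]
and extend $R_j^s,q_j^s$ by zero. Differentiating these relations in $x$ and in $s$ gives
\[
|\partial_yR_j^s|+|\partial_yq_j^s|\leq C\frac{m_j}{d_j},\qquad
|\partial_sR_j^s|+|\partial_sq_j^s|\leq Cm_j\Theta_j,\qquad
\Theta_j:=|\partial_x\xi_j|+\frac{|\xi_j|}{d_j}+|W_j| .
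\]
Let $A^s(y)$ be any one of the functions $h_i(R^s)$, $R_j^s$, $q_j^s$. The proof of Lemma \ref{lip}, with $s$ in place of $t$, shows that $A^s$ is Lipschitz in $(s,y)$.

At a point where $R_j^s>0$, we have
\[
\omega_jS(R^s)^{1-\frac2{\gamma_j}}\leq C .
\]
For $a_j=1$ this follows from \eqref{a1}. For $a_j>1$ it follows from $\omega_j\leq CR_j^s\leq CS(R^s)^{1/\gamma_j}$. By \eqref{Pij}, we get $\omega_i\omega_j\Pi_{ij}(R^s)^2\leq C$ wherever $R^s_i$ and $R_j^s$ are both positive. Hence, for every choice of $A^s$,
\[
\omega_i|\partial_sA^s|^2\leq C\sum_j\frac{m_j^2}{\omega_j}\Theta_j^2\qquad\text{a.e. in }\eta_i^s(I_i).
\]
The map $(s,x)\mapsto(s,\eta_i^s(x))$ is bi-Lipschitz. Thus, for a.e. $x\in I_i$,
\[
A^1\circ\eta_i-A^0\circ\tilde\eta_i=\int_0^1\Big((\partial_sA^s)\circ\eta_i^s+\xi_i\,(\partial_yA^s)\circ\eta_i^s\Big)\ds .
\]
We square this identity, multiply it by $\omega_i$ and integrate over $I_i$. In the term containing $\Theta_j$ we change variables to the label of the $j$-th phase, which costs a bounded Jacobian. By \eqref{hardyw}, we obtain
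\begin{equation}\label{interp}
\int_{I_i}\omega_i\big|A^1\circ\eta_i-A^0\circ\tilde\eta_i\big|^2\dx
\leq C\int_{I_i}\omega_i\xi_i^2\dx+C\sum_j\int_{I_j}\frac{m_j^2}{\omega_j}\Theta_j^2\dx\leq C\cY .
\end{equation}

\underline{\textbf{Step 3: Energy estimate.}}
Let $\kappa_i=h_i(R)\circ\eta_i$ and $\tilde\kappa_i=h_i(\tilde R)\circ\tilde\eta_i$. The pressure part of $F_i$ is $Z_i\partial_x\kappa_i$. Integration by parts gives
\begin{multline*}
\int m_i(Z_i\partial_x\kappa_i-\tilde Z_i\partial_x\tilde\kappa_i)W_i\dx\\
=\int m_i(Z_i-\tilde Z_i)(\partial_x\tilde\kappa_i)W_i\dx-\int(\kappa_i-\tilde\kappa_i)\,\partial_x(m_iZ_iW_i)\dx .
\end{multline*}
There are no boundary terms, since $m_i=0$ on $\Gamma_i$ and $W_i\to0$ at infinity. In the first integral on the right, $\partial_x\tilde\kappa_i$ is bounded and $|Z_i-\tilde Z_i|\le C|\partial_x\xi_i|$. For the second, \eqref{hardyw} gives
\[
\int\omega_i^{-1}|\partial_x(m_iZ_iW_i)|^2\dx\leq C\|W_i\|_i^2 .
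\]
By \eqref{interp}, both integrals are bounded by $C\cY^{1/2}\|W_i\|_i$.

The drag part of $F_i$ is $\sum_jk_{ij}\big((R_j^1\circ\eta_i)U_i-q_j^1\circ\eta_i\big)$. By \eqref{interp}, it differs from the drag part of $\tilde F_i$ by at most $C\cY^{1/2}$ in $L^2(m_i\mathrm dx)$. Altogether,
\[
\Big|\int m_i(F_i-\tilde F_i)W_i\dx\Big|\leq C\cY^{\frac12}\|W_i\|_i .
\]
We insert this into \eqref{diff}, sum over $i$ and use Young's inequality. For some $c'>0$,
\[
\ddt\sum_i\Big(\int m_iW_i^2\dx+c'\int_0^t\|W_i\|_i^2\ds\Big)\leq C\cY .
\]
Since $\|\xi_i(t)\|_i^2\leq T\int_0^t\|W_i\|_i^2\ds$, Gr\"onwall's inequality gives $W_i=0$, and hence $\xi_i=0$.
\end{proof}

\section{Global-in-time bounds for the effective velocities and the Jacobians}\label{sec5}

Throughout this section, $(\eta_i)$ is a strong solution of \eqref{lag} on $[0,T']$, where $T'\leq T$. The constants $C(T)$ depend neither on $T'$ nor on the numbers $\cN(\eta_i)$. By Lemma \ref{lip}, we may apply Lemmas \ref{basic} and \ref{force} with $f_i=F_i$. In particular, $V_i=u_{0i}-\int_0^tF_i\ds$ is given by \eqref{V}.

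\subsection{The energy estimate}

If $X=\RR$, let $R^\pm$ be the limits of $R(0,y)$ as $y\to\pm\infty$, and let
\[
\ell^\pm(R)=\Pi(R^\pm)+\sum_ih_i(R^\pm)(R_i-R_i^\pm).
\]
Choose a smooth function $0\leq\theta\leq1$ with $\theta=0$ for $y\leq-1$ and $\theta=1$ for $y\geq1$. Set $\ell(y,R)=\theta\ell^++(1-\theta)\ell^-$. If $X=\TT$, set $\ell=0$. In both cases, let
\[
e=\Pi-\ell,\qquad\bar h_i(y)=\frac{\partial\ell}{\partial R_i}.
\]
Since $\Pi$ is convex, $\ell$ is affine in $R$ and $\gamma_i>1$, we have
\begin{equation}\label{elower}
e\geq0,\qquad e\geq C^{-1}S-C .
\end{equation}

\begin{Lemma}\label{energy}
For $0\leq t\leq T'$,
\[
E(t):=\frac12\sum_i\int_{I_i}m_iU_i^2\dx+\int_Xe\dy\leq C(T).
\]
\end{Lemma}

\begin{proof}
We first check integrability when $X=\RR$. If $R^+=0$, then $R$, $e$ and $h_i-\bar h_i$ vanish for large $y$. If $R^+\neq0$, then $\Pi$ is smooth near $R^+$. Since $R$ is bounded, $e=O(|R-R^+|^2)$ and $h_i-\bar h_i=O(|R-R^+|)$ for $y\geq1$. Moreover, $R-R^+\in L^\infty(0,T';L^2(1,\infty))$, by the assumptions on $b_i$ and the identity $Z_i-1=-\int_0^tZ_i^2\partial_xU_i\ds$. The same holds at $-\infty$. Thus $E$ is finite and $h_i-\bar h_i\in L^\infty(0,T';H^1)$.

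By Lemma \ref{lip}, $\partial_tR_i=-\partial_y(R_iu_i)$ holds in $L^\infty(0,T';L^2(X))$. Therefore
\[
\ddt\int e\dy=\sum_i\int R_iu_i\,\partial_y(h_i-\bar h_i)\dy .
\]
We test \eqref{lag} with $U_i$, sum over $i$ and add the last identity. This gives
\[
E'+\sum_i\mu_i\int R_i|\partial_yu_i|^2\dy+\frac12\sum_{i,j}k_{ij}\int R_iR_j(u_i-u_j)^2\dy=-\sum_i\int R_iu_i\bar h_i'\dy .
\]
The functions $\bar h_i'$ are bounded and compactly supported. By \eqref{elower}, the right-hand side is at most $C(1+E)$. Gr\"onwall's inequality completes the proof.
\end{proof}

\subsection{The entropy estimate for the reduced effective velocities}

Define
\[
\cQ=\sum_i\partial_yR_i\,\partial_yh_i,\qquad D(t)=\int_X\cQ\dy,\qquad
B(t)=\sum_i\frac1{2\mu_i}\int_{I_i}m_iV_i^2\dx .
\]
On $\{R\neq0\}$ we have $\cQ=\sum_{i,j}\Pi_{ij}\partial_yR_i\partial_yR_j\geq0$, and $\cQ=0$ a.e. elsewhere.

\begin{Lemma}\label{coercive}
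For a.e. $t\in(0,T')$,
\begin{gather}
\int R_i|\partial_yh_i|^2\dy\leq CMD,\qquad\qquad\int|\partial_yh_i|^2\dy\leq CMD\quad\text{if }a_i=1,\label{c1}\\
M\leq C(T)(1+D)^{\frac12}.\label{c2}
\end{gather}
\end{Lemma}

\begin{proof}
On $\{R\neq0\}$, the Cauchy-Schwarz inequality for the nonnegative form $(\Pi_{ij})$ gives
\begin{equation}\label{CS}
|\partial_yh_i|^2=\Big|\sum_j\Pi_{ij}\partial_yR_j\Big|^2\leq\Pi_{ii}\cQ\leq C_0S^{1-\frac2{\gamma_i}}\cQ .
\end{equation}
Together with $R_i\leq S^{1/\gamma_i}$ and \eqref{a1}, this proves \eqref{c1}.

The function $P=\sum_iR_ih_i-\Pi$ is Lipschitz, and $\partial_yP=\sum_iR_i\partial_yh_i$. Hence \eqref{CS} gives $|\partial_yP|\leq C(S\cQ)^{1/2}$. By \eqref{H}, \eqref{elower} and Lemma \ref{energy}, there is $P_0\leq C(T)$ such that the set $\{P(t,\cdot)>P_0\}$ has measure less than $1$, and $S\leq Ce$ on it. In particular, $P(t,\cdot)\leq P_0$ at some point. Therefore
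\[
|P|_\infty\leq P_0+\int_{\{P>P_0\}}|\partial_yP|\dy\leq P_0+CE^{\frac12}D^{\frac12}.
\]
Since $P\sim S$, this proves \eqref{c2}.
\end{proof}

\begin{Lemma}\label{entropy}
It holds that
\[
\sup_{0\leq t\leq T'}B(t)+\int_0^{T'}\big(D+M^2\big)\dt\leq C(T).
\]
\end{Lemma}

\begin{proof}
Write $F_i=g_i+\zeta_i$, where $g_i=(\partial_yh_i)\circ\eta_i$ and $\zeta_i$ is the drag part. By \eqref{V},
\[
\frac{m_iV_i}{\mu_i}=\frac{m_iU_i}{\mu_i}+\partial_x(m_iZ_i)-m_i' .
\]
A change of variables gives $\sum_i\int\partial_x(m_iZ_i)g_i\dx=D$. Since $\partial_tV_i=-F_i$, we obtain
\begin{equation}\label{Bid}
B'+D=-\sum_i\frac1{\mu_i}\int m_iU_ig_i\dx+\sum_i\int m_i'g_i\dx-\sum_i\frac1{\mu_i}\int m_iV_i\zeta_i\dx=:J_1+J_2+J_3 .
\end{equation}

By Lemmas \ref{energy}-\ref{coercive},
\[
|J_1|\leq C(T)(MD)^{\frac12}\leq C(T)(1+D)^{\frac34}.
\]

Next, we consider $J_2$. The function $(m_i')^2/m_i$ is integrable over $I_i$ if $a_i>1$, and over $\{\delta_i>1\}$ in any case. By \eqref{c1}, these regions contribute at most $C(MD)^{1/2}$. It remains to treat the region $\{\delta_i\leq1\}$ when $a_i=1$. There $m_i\sim d_i$, so \eqref{b1} and \eqref{mprop} give
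\[
|Z_i-1|\leq\frac1{m_i}\Big|\int_{x_*}^xm_i\,\mathrm dz\Big|^{\frac12}|\sqrt{m_i}\,G_i|_2
\leq C|\sqrt{m_i}\,G_i|_2\leq C(T)(1+B)^{\frac12}.
\]
Using the second estimate in \eqref{c1}, we find
\[
\int_{\{\delta_i\leq1\}}|m_i'g_i|\dx\leq C\Big(\int_{\{\delta_i\leq1\}}Z_i\dx\Big)^{\frac12}\Big(\int g_i^2\,\partial_x\eta_i\dx\Big)^{\frac12}
\leq C(T)(1+B)^{\frac14}(MD)^{\frac12}.
\]
Hence $|J_2|\leq C(T)(1+B)^{1/4}(1+D)^{3/4}$.

Finally, $R_j\leq M$, so that
\[
\int m_i\zeta_i^2\dx\leq C\sum_j\int R_iR_j^2(u_i^2+u_j^2)\dy\leq CM^2E .
\]
Thus $|J_3|\leq C(T)B^{1/2}(1+D)^{1/2}$.

Inserting these bounds into \eqref{Bid} and using Young's inequality, we get
\[
B'+\tfrac12D\leq C(T)(1+B).
\]
The number $B(0)$ is finite because $V_i(0)=u_{0i}$. Gr\"onwall's inequality and \eqref{c2} complete the proof.
\end{proof}

\subsection{The pointwise bounds}

\begin{Lemma}\label{global}
There is a constant $C_2(T)$ such that, on $[0,T']$,
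\[
\Lambda+M+\max_i|F_i|_\infty\leq C_2(T),\qquad C_2(T)^{-1}\leq\partial_x\eta_i\leq C_2(T).
\]
\end{Lemma}

\begin{proof}
By \eqref{Lambda} and \eqref{Finf}, $\Lambda'\leq C_1M\Lambda$. Lemma \ref{entropy} and Gr\"onwall's inequality give $\Lambda\leq C(T)$. Then \eqref{b3} bounds $Z_i$ from above and below. This bounds $R_i\circ\eta_i=m_iZ_i$, and hence $M$. The bound for $F_i$ now follows from \eqref{Finf}.
\end{proof}

\section{Global existence and uniqueness for the coupled problem}\label{sec6}

\subsection{Proof of Theorem \ref{thm1}}

Fix $T>0$ and take $K>\max\{M(0),C_2(T)\}$. Let $(\eta_i)$ be given by Proposition \ref{truncated}. It is a strong solution of \eqref{lag} on $[0,T_K]$, where $T_K$ is defined in \eqref{TK}. By Lemma \ref{global},
\[
M(T_K)\leq C_2(T)<K .
\]
Since $M$ is continuous, $T_K=T$. Uniqueness is Proposition \ref{unique}.

By Lemma \ref{global}, \eqref{F2} and Gr\"onwall's inequality, the norm of $F_i$ in $L^\infty(0,T;L^2\cap L^\infty)$ is at most $C(T)$. The bounds \eqref{mainbounds} follow from \eqref{b3} and Proposition \ref{decoupled}. \qed

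\subsection{Proof of Theorem \ref{thm2}}

For admissible maps, the change of variables $(t,x)\mapsto(t,\eta_i(t,x))$ is bi-Lipschitz, and $\partial_x\eta_i$ is Lipschitz. Hence \eqref{fbp} and \eqref{lag} are equivalent through \eqref{euler}. By uniqueness, the solutions given by Theorem \ref{thm1} for different $T$ fit together into a global one.

The Lipschitz continuity of $R_i$ and $P$ follows from Lemma \ref{lip}. The estimate \eqref{profile} follows from \eqref{data}, \eqref{dprop} and \eqref{mainbounds}. Finally, $U_i$ is continuous in $[0,T]\times I_i$ and uniformly Lipschitz in $x$, so it is continuous up to $\Gamma_i$. Thus the curves $t\mapsto\eta_i(t,x)$, $x\in\Gamma_i$, are of class $C^1$. \qed

\subsection{Proof of Theorem \ref{thm3}}

The bounds for $R_i$ are a special case of \eqref{profile}. For \eqref{mf}-\eqref{closure} they give $P\leq C(T)$, and hence $\alpha_i=R_i(A_i/P)^{1/\gamma_i}\geq C(T)^{-1}$.

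Let $w_i=u_i+\mu_i\partial_y\log R_i$. These functions are bounded. By \eqref{V} and \eqref{fbp},
\begin{gather}
w_i(t,\eta_i(t,x))=u_{0i}(x)+\mu_ib_i'(x)-\int_0^t\Phi_i(s,\eta_i(s,x))\ds,\label{volterra}\\
\partial_tu_i-\mu_i\partial_y^2u_i=(w_i-2u_i)\partial_yu_i-\Phi_i,\label{heat}
\end{gather}
where
\[
\Phi_i=\sum_j\frac{R_j\Pi_{ij}(R)}{\mu_j}(w_j-u_j)+\sum_jk_{ij}R_j(u_i-u_j).
\]
We show by induction that $R_i,u_i\in L^\infty(0,T;W^{k,\infty})$ for all $k\geq1$. The case $k=1$ is known.

Assume the claim for some $k$. Then the spatial derivatives of orders $1,\dots,k$ of the flows $\eta_i$ and of their inverses are bounded. With $R$ and $u$ regarded as given, \eqref{volterra} is a linear Volterra system for $(w_i)$ whose coefficients and data are bounded in $W^{k,\infty}$. Its Picard iterates converge in $L^\infty(0,T;W^{k,\infty})$, and it has only one bounded solution. Hence $w_i\in L^\infty(0,T;W^{k,\infty})$. Since $\mu_i\partial_y\log R_i=w_i-u_i$, we get $R_i\in L^\infty(0,T;W^{k+1,\infty})$.

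The right-hand side of \eqref{heat} is now bounded in $W^{k-1,\infty}$. By Lemma \ref{heatlemma}, $u_i$ is bounded in $C^{k,1/2}$. The right-hand side is therefore bounded in $C^{k-1,1/2}$, and Lemma \ref{heatlemma} gives $u_i\in L^\infty(0,T;W^{k+1,\infty})$. This completes the induction. The time derivatives of all orders are then obtained from the equations. \qed

\begin{Remark}\label{separate}
We justify the claim that phases can separate. Let $N=2$, $k_{12}=0$ and $I_1=I_2=(0,1)$. Fix $m_1,m_2$, and let $u_{01}=-c$, $u_{02}=c$ for a constant $c>0$. The map $\eta_i-tu_{0i}$ solves \eqref{dec} with force $F_i$ and zero initial velocity, and it has the same $Z_i$ and $G_i$ as $\eta_i$. Hence \eqref{b2} and \eqref{Finf} hold with
\[
\Lambda(t)=1+\int_0^t\max_i|F_i|_\infty\ds ,
\]
and $|U_i-u_{0i}|\leq\Lambda$. Since $\delta_i\leq1$ on $I_i$, \eqref{b2} gives $M\leq C\Lambda^{\max\gamma_i}$, and so $\Lambda'\leq C\Lambda^{1+\max\gamma_i}$. Thus $\Lambda\leq2$ on an interval $[0,t_0]$ which does not depend on $c$. If $c$ is large, $I_1(t_0)$ and $I_2(t_0)$ are separated by a vacuum.
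\end{Remark}

\appendix

\section{Some standard lemmas}\label{appA}

The first fact is elementary. It follows by restricting the function to segments.

\begin{Lemma}\label{glue}
Let $A$ be a continuous function on a convex set which vanishes outside a relatively open subset $O$. If $A$ is locally Lipschitz in $O$, with $|\nabla A|\leq L$ a.e. there, then $A$ is Lipschitz with constant $L$.
\end{Lemma}

The second is Hardy's inequality. It is applied near each finite endpoint of $I_i$; elsewhere $d_i\sim1$.

\begin{Lemma}[\cite{Kufner}]\label{hardy}
For $k>-1$ and $\varphi\in H^1(I_i)$,
\[
\int_{I_i}d_i^{\,k}\varphi^2\dx\leq C(k)\int_{I_i}d_i^{\,k+2}(\varphi^2+\varphi_x^2)\dx .
\]
\end{Lemma}

The third is the usual local existence and continuation statement of the parabolic Schauder theory.

\begin{Lemma}[{\cite[Chapters IV-V]{LSU}}]\label{parabolic}
Let $J$ be a compact interval or $\TT$. Let $A(p)>0$ and $H(t,x,p)$ be smooth for $(t,x,p)\in[0,T]\times J\times(0,\infty)$. Assume that the problem
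\[
\eta_t=A(\eta_x)\eta_{xx}+H(t,x,\eta_x),\qquad\eta_x|_{\partial J}=1,\qquad\eta(0,x)=x,
\]
with $\eta-x$ periodic if $J=\TT$, satisfies the compatibility conditions of all orders. Then it has a smooth solution for a short time. This solution can be continued in $[0,T]$ as long as $\eta_x$ stays in a compact subset of $(0,\infty)$ and is bounded in a H\"older norm in $(t,x)$.
\end{Lemma}

The fourth is the Schauder-Tychonoff theorem for the weak topology, which is metrizable on bounded subsets of a separable Hilbert space.

\begin{Lemma}[{\cite[Chapter V]{DS}}]\label{fixed}
A weakly sequentially continuous map from a nonempty, bounded, closed and convex subset of a separable Hilbert space into itself has a fixed point.
\end{Lemma}

The last one follows from Duhamel's formula and the standard bounds for the heat kernel.

\begin{Lemma}\label{heatlemma}
Let $k\geq1$, and let $u$ be a bounded solution of $u_t-\mu u_{yy}=H$ on $[0,T]\times X$ whose initial value has bounded derivatives of all orders. If $H$ is bounded in $W^{k-1,\infty}$ uniformly in time, then so is $u$ in $C^{k,1/2}$. If $H$ is bounded in $C^{k-1,1/2}$ uniformly in time, then so is $u$ in $W^{k+1,\infty}$.
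\end{Lemma}

\section{The free energies of the two models}\label{appB}

\subsection{The common pressure closure}

Let $\rho_i(P)=(P/A_i)^{1/\gamma_i}$. For $R\neq0$, the relations \eqref{closure} are equivalent to
\begin{equation}\label{implicit}
\sum_i\frac{R_i}{\rho_i(P)}=1,\qquad\alpha_i=\frac{R_i}{\rho_i(P)} .
\end{equation}
The sum decreases from $\infty$ to $0$ as $P$ increases, with negative derivative. Hence \eqref{implicit} defines a smooth function $P(R)>0$. Since every $\alpha_i\leq1$ and some $\alpha_i\geq1/N$, we have $P\sim S$. The function $\Pi$ in \eqref{Pi1} then satisfies $\Pi\sim S$.

Differentiating \eqref{implicit} gives
\[
\partial_jP=\frac{\bar\gamma P}{\rho_j},\qquad\text{where}\quad\frac1{\bar\gamma}=\sum_i\frac{\alpha_i}{\gamma_i}.
\]
Write $\Pi=\sum_iR_i\epsilon_i(P)$ with $\epsilon_i=P/((\gamma_i-1)\rho_i)$, so that $\epsilon_i'=1/(\gamma_i\rho_i)$. Then
\[
h_j=\epsilon_j+\frac{\partial_jP}{\bar\gamma}=\frac{\gamma_jP}{(\gamma_j-1)\rho_j},\qquad
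\frac{\mathrm dh_j}{\mathrm dP}=\frac1{\rho_j},\qquad
\Pi_{ij}=\frac{\bar\gamma P}{\rho_i\rho_j}.
\]
It follows that $\sum_iR_ih_i-\Pi=P$ and $R_i\partial_yh_i=\alpha_i\partial_yP$, which is \eqref{Pi1}. The Hessian is nonnegative and has rank one, and $\Pi_{ii}\sim S^{1-2/\gamma_i}$. Finally, $\Pi$ and $h_i$ tend to $0$ as $R\to0$. Thus $\Pi$ is convex and of class $C^1$ on $[0,\infty)^N$, and \eqref{H} holds.

\subsection{The multilayer system}

The function \eqref{Pi2} is a quadratic form, so $P=\Pi$ and its Hessian is constant. Its coefficients are positive, so $\Pi\sim\sum_iR_i^2$ on $[0,\infty)^N$. It is convex because
\[
\Pi(R)=\frac g2\int_0^\infty\Big(\sum_{i:\ \sigma_i<1/\tau}R_i\Big)^2\,\mathrm d\tau .
\]
Hence \eqref{H} holds with $\gamma_i=2$.

\end{document}
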